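\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[subsection]{Remarks}

\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\begin{document}

\title[A uniform proof for parabolic orbits]{A uniform proof of the Dyer--Lehrer theorem on parabolic orbits of roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dyer and Lehrer used the classification of finite Coxeter groups to extend Oshima's lemma, on the orbits of parabolic subgroups on roots, to all finite root systems. We give a short proof of their theorem which treats all types at once. It uses only chambers, regular polygons and the angle sum of a spherical triangle.
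\end{abstract}

\maketitle

\section*{Introduction}
Oshima's lemma \cite[Lemma 4.3]{Osh} says that in an irreducible crystallographic root system, the orbit of a root under a standard parabolic subgroup is determined by its length and by its coefficients on the remaining simple roots, provided these coefficients are not all zero; see also \cite[Lemma 1]{ABS}. Dyer and Lehrer \cite{DL} extended this to all finite Coxeter groups (Proposition \ref{prop:DL} below). They reduce to irreducible groups, and then deal separately with dihedral groups, with Weyl groups (by root strings and an analysis of long and short roots), and with $H_3$ and $H_4$ (by embedding them in $D_6$ and $E_8$). Cellini and Marietti \cite[\S4]{CM} later found a short case-free proof for crystallographic root systems, which relies on the integrality of root coefficients. For the general statement we know of no earlier proof besides that of \cite{DL}.

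Our aim is to prove the general statement by one short induction, with no appeal to the classification, to irreducibility or to the crystallographic case. Two roots which are to be shown conjugate may be assumed to form an acute angle. We then show that the reflection of their plane which interchanges them is induced by the parabolic subgroup, either by one of its reflections or by its longest element with respect to a suitable chamber. The passage to an acute angle is a familiar device: compare the usual proof that the highest root is unique, and Kostant's proof of his irreducibility theorem for Levi factors \cite{Kos}. What we add is the induction and the use of the longest element, which together take the place of integrality.

The results are stated in Section \ref{s1}, and the textbook facts we need are listed in Section \ref{s2}. Section \ref{s3} reduces everything to Theorem \ref{thm:main} for roots of unit length, and proves the one auxiliary lemma. Section \ref{s4} contains the induction.

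\section{Statement of the results}\label{s1}

\subsection{The theorem of Dyer and Lehrer}
Let $\Phi$ be a root system of a finite Coxeter system $(W,S)$ in a Euclidean space $V$, with simple system $\Pi$. It may be reducible or non-crystallographic. For $J\subseteq S$, the standard parabolic subgroup $W_J$ has simple system $\Pi_J\subseteq\Pi$, root system $\Phi_J$ and closed fundamental chamber $\CC_J\subseteq V$. The following is \cite[Proposition 1.4]{DL}.

\begin{prop}\label{prop:DL}
Let $J\subseteq S$.
\begin{enumerate}
\item $W\alpha\cap(\alpha+\R\Pi_J)=W_J\alpha$ for every $\alpha\in\Phi\setminus\Phi_J$.
\item Two roots $\alpha,\beta\in(\Phi\setminus\Phi_J)\cap\CC_J$ with $\beta\in W\alpha\cap(\alpha+\R\Pi_J)$ are equal.
\item If $W'$ is any parabolic subgroup and $\Phi'$ is its root system, then $W\alpha\cap(\alpha+\R\Phi')=W'\alpha$ for every $\alpha\in\Phi\setminus\Phi'$.
\end{enumerate}
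\end{prop}

\subsection{}
We prove a version in which conjugacy under $W$ is weakened to equality of lengths. For a subspace $U$ of $V$, let $W_U$ be the group generated by the reflections in the roots of $\Phi\cap U$.

\begin{thm}\label{thm:main}
Let $U$ be a subspace of $V$ spanned by roots, and let $\alpha,\beta\in\Phi\setminus U$. If $\norm\alpha=\norm\beta$ and $\alpha-\beta\in U$, then $\beta\in W_U\alpha$.
\end{thm}

Oshima's lemma is the case in which $\Phi$ is irreducible and crystallographic and $U=\R\Pi_J$.

\section{Preliminaries}\label{s2}
Everything in this section is standard; see \cite[Chapter 1]{Hum}.

\subsection{Root systems}\label{ss:roots}
Write $\pair{-,-}$ for the inner product of $V$, and for $\gamma\neq0$ put $s_\gamma(v)=v-2\pair{v,\gamma}\gamma/\pair{\gamma,\gamma}$. As in \cite{DL}, a \emph{root system} is a finite set $\Phi\subseteq V\setminus\{0\}$ such that $s_\gamma\Phi=\Phi$ and $\Phi\cap\R\gamma=\{\pm\gamma\}$ for all $\gamma\in\Phi$. The hyperplanes $\gamma^\perp$, for $\gamma\in\Phi$, are its \emph{mirrors}.

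For any subspace $U$, the set $\Phi\cap U$ is again a root system. The formula for $s_\gamma$ shows that its reflection group $W_U$ preserves each coset $v+U$. If $W'$ is a parabolic subgroup with root system $\Phi'$, and $U=\R\Phi'$, then $\Phi'=\Phi\cap U$ and $W'=W_U$. This is \cite[1.10]{Hum} for standard parabolic subgroups, and follows for the others by conjugation.

\subsection{Planes}\label{ss:planes}
Suppose that all roots have length $1$, and let $P$ be a plane spanned by roots. For $\gamma\in\Phi\cap P$, the map $-s_\gamma$ fixes $\gamma$ and interchanges the two roots adjacent to $\gamma$ on the unit circle of $P$. Hence $\Phi\cap P$ is the vertex set of a regular $2m$-gon centred at $0$, for some $m=m(P)\geq2$. The largest angle between two non-opposite roots of $P$ is $\pi-\pi/m$.

\subsection{Chambers}
Let $U$ be spanned by roots. Each simple system $\Gamma$ of $\Phi\cap U$ is a basis of $U$ in which distinct elements have non-positive inner product. It defines a (closed) \emph{chamber} of $W_U$,
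\[
C=\{v\in V\mid \pair{v,\delta}\geq0\text{ for all }\delta\in\Gamma\}.
\]

\begin{lemma}\label{lem:cham}
Let $C$ be a chamber of $W_U$.
\begin{enumerate}
\item Each $W_U$-orbit in $V$ meets $C$ in exactly one point.
\item $W_U$ permutes its chambers simply transitively. In particular, there is $w_C\in W_U$ (the longest element) with $w_CC=-C$ and $w_C^2=1$.
\item $\pair{a,b}\geq0$ for all $a,b\in C\cap U$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) and (b), see \cite[1.8 and 1.12]{Hum}. For (c), write $a=p-q$, where $p$ and $q$ are non-negative combinations of disjoint subsets of $\Gamma$. Then $0\leq\pair{a,q}=\pair{p,q}-\norm q^2\leq-\norm q^2$. So $q=0$ and $\pair{a,b}=\pair{p,b}\geq0$.
\end{proof}

\section{Reductions, and a lemma in rank three}\label{s3}

\subsection{Reductions}\label{ss:red}
Theorem \ref{thm:main} implies Proposition \ref{prop:DL}. Indeed, in \ref{prop:DL}(c) take $U=\R\Phi'$, so that $W'=W_U$ and $\alpha\notin U$ by \ref{ss:roots}. Since $W$ preserves lengths, the theorem gives $W\alpha\cap(\alpha+U)\subseteq W'\alpha$. The opposite inclusion holds because $W'$ preserves $\alpha+U$. Part (a) is a special case of (c), and (b) follows from (a) and Lemma \ref{lem:cham}(a).

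In Theorem \ref{thm:main}, dividing each root by its length gives a root system with the same group $W_U$, and multiplies $\alpha$ and $\beta$ by the same scalar. So for the rest of the proof we assume that \emph{all roots have length $1$}.

\begin{lemma}\label{lem:three}
Let $P$ be a plane spanned by roots with $m=m(P)\geq4$, and let $\gamma,\gamma'\in\Phi\cap P$ make the angle $\pi-\pi/m$. Then $\pair{\gamma,\delta}\pair{\gamma',\delta}\leq0$ for every root $\delta\notin P$.
\end{lemma}

\begin{proof}
Suppose that the product is positive. Then $s_\delta\gamma'\notin P$, so $\gamma$ and $s_\delta\gamma'$ span a plane $Q$. Since
\[
\pair{\gamma,s_\delta\gamma'}=\pair{\gamma,\gamma'}-2\pair{\gamma,\delta}\pair{\gamma',\delta}<\pair{\gamma,\gamma'},
\]
the angle between these two roots exceeds $\pi-\pi/m$. Hence $n:=m(Q)>m$ by \ref{ss:planes}.

Both planes lie in the three-dimensional space $E=P+\R\delta$. The chambers of $W_E$ cut the unit sphere of $E$ into congruent triangles, with no obtuse angles. Exactly $m$ mirrors of $\Phi\cap E$ pass through a unit normal to $P$ in $E$, and they are equally spaced. So the triangles have an angle $\pi/m$. In the same way, $Q$ gives a different angle $\pi/n$. The angle sum is therefore at most $\pi/4+\pi/5+\pi/2<\pi$, which is impossible for a spherical triangle.
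\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s4}

\subsection{The induction}
The distance from a root to $U$ takes only finitely many values. We argue by induction on the common distance of $\alpha$ and $\beta$ from $U$.

\step{Step 1: reduction to an acute angle.}
Replacing $\alpha$ and $\beta$ by any members of their respective $W_U$-orbits does not change the coset $\alpha+U=\beta+U$. So we may assume that they lie in the same chamber of $W_U$. Write $\alpha=u+a$ and $\beta=u+b$, where $0\neq u\in U^\perp$ and $a,b\in U$. Then $a$ and $b$ lie in that chamber too, and Lemma \ref{lem:cham}(c) gives
\[
\pair{\alpha,\beta}=\norm u^2+\pair{a,b}>0 .
\]
We may assume that $\alpha\neq\beta$. Then $\alpha$ and $\beta$ span a plane $P$, which meets $U$ in the line $L=\R(\alpha-\beta)$. The orthogonal reflection $r=s_{\alpha-\beta}$ interchanges $\alpha$ and $\beta$. If $L$ contains a root, then $r\in W_U$ and we are done. Assume from now on that $L$ contains no root.

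\step{Step 2: a pair of roots nearer to $U$.}
Let $m=m(P)$, and let $\gamma_1,\dots,\gamma_m$ be the roots of $P$ on the same side of $L$ as $\alpha$, in their order along the semicircle. The reflection $r$ preserves $P$ and takes one vertex of the regular polygon $\Phi\cap P$ to another, so it preserves the polygon. It also maps the semicircle to itself, reversing its direction. Thus $r\gamma_j=\gamma_{m+1-j}$ for all $j$, and $\{\alpha,\beta\}=\{\gamma_i,\gamma_{m+1-i}\}$ for some $i\leq m/2$.

Put $\gamma=\gamma_1$ and $\gamma'=\gamma_m$. The angle between them is $\pi-\pi/m$, which is not acute. Hence $i\geq2$. It follows that $m\geq4$, and that $\gamma$ and $\gamma'$ are strictly nearer to $L$ than $\alpha$ is. They are then strictly nearer to $U$ as well, since on $P$ the distance to $U$ is a fixed positive multiple of the distance to $L$. Moreover $\gamma,\gamma'\notin U$ and $\gamma-\gamma'=\gamma-r\gamma\in L\subseteq U$. By induction, $\gamma'\in W_U\gamma$.

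\step{Step 3: the longest element.}
Choose a chamber $C$ of $W_U$ containing $\gamma-\gamma'$, and let $\delta\in\Phi\cap U$ be any of the simple roots defining $C$. Then $\pair{\gamma,\delta}\geq\pair{\gamma',\delta}$. Also $\delta\notin P$, because $P\cap U=L$ contains no root. So Lemma \ref{lem:three} gives
\[
\pair{\gamma,\delta}\geq0\geq\pair{\gamma',\delta}.
\]
Therefore $\gamma\in C$ and $\gamma'\in-C$. Now $w_C\gamma$ and $\gamma'$ lie in the same $W_U$-orbit and in the same chamber $-C$, so they are equal by Lemma \ref{lem:cham}(a). As $w_C^2=1$, the element $w_C$ interchanges $\gamma$ and $\gamma'$. So does $r$, and $\gamma,\gamma'$ form a basis of $P$. Hence $w_C$ agrees with $r$ on $P$, and
\[
\beta=r\alpha=w_C\alpha\in W_U\alpha .
\]
This proves Theorem \ref{thm:main}, and by \ref{ss:red} also Proposition \ref{prop:DL}. \qed

\begin{remarks}
(1) For Oshima's lemma itself, Step 1 is the whole proof. In a crystallographic root system, distinct roots $\alpha,\beta$ of equal length at an acute angle satisfy $2\pair{\alpha,\beta}/\pair{\beta,\beta}=1$, so $L$ contains the root $s_\beta\alpha=\alpha-\beta$.

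(2) In general, two roots as in Theorem \ref{thm:main} which form an acute angle need not be interchanged by a reflection of $W_U$. Let $\tau=(1+\sqrt5)/2$, and realise $H_3$ as the set of cyclic permutations of the vectors $(\pm1,0,0)$ and $\frac12(\pm1,\pm\tau^{-1},\pm\tau)$. Take $U=\R e_1+\R e_2$, $\alpha=\frac12(1,\tau^{-1},\tau)$ and $\beta=\frac12(-1,-\tau^{-1},\tau)$. The angle between $\alpha$ and $\beta$ is $2\pi/5$, and the only element of $W_U$ taking $\alpha$ to $\beta$ is the longest element $s_{e_1}s_{e_2}$.
\end{remarks}

\begin{thebibliography}{9}

\bibitem{ABS}
H. Azad, M. Barry and G. Seitz, \emph{On the structure of parabolic subgroups}, Comm. Algebra \textbf{18} (1990), 551--562.

\bibitem{CM}
P. Cellini and M. Marietti, \emph{Root systems, affine subspaces, and projections}, arXiv:2109.00944 (2021).

\bibitem{DL}
M. J. Dyer and G. I. Lehrer, \emph{Parabolic subgroup orbits on finite root systems}, arXiv:1708.00913 (2017).

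\bibitem{Hum}
J. E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge Studies in Advanced Mathematics 29, Cambridge University Press, 1990.

\bibitem{Kos}
B. Kostant, \emph{Root systems for Levi factors and Borel--de Siebenthal theory}, in: Symmetry and spaces, Progress in Mathematics 278, Birkh\"auser, 2010, 129--152.

\bibitem{Osh}
T. Oshima, \emph{A classification of subsystems of a root system}, arXiv:math/0611904 (2006).

\end{thebibliography}

\end{document}
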